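\documentclass[a4paper, 12pt]{article}
\usepackage[left=3cm, right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Part}{Part}

\begin{document}
\title{On the power of $2$ in the Gram determinant\\ of a Specht module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S^{\lambda}$ be a Specht module of even dimension of the symmetric group
$\mathfrak{S}_n$. Hoyer showed that the prime $2$ divides the Gram determinant of
$S^{\lambda}$ to an even power, as a conjecture of Richard Parker predicts. We give a
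short proof of this theorem. Its main point is that, modulo $2$, the James--Murphy
formula for the exponent obeys the same linear recursion as the dimension.
\end{abstract}

\section{Introduction}

Let $\lambda$ be a partition of $n$ and let $S^{\lambda}$ be the associated Specht module
of $\mathfrak{S}_n$, with the bilinear form that it inherits from the permutation module on
tabloids. We write $f_{\lambda}$ for its dimension and $\det(\lambda)$ for the Gram
determinant of its standard basis. With $v_2$ the $2$-adic valuation, we put
\[ a_{\lambda}^{(2)}:=v_2(\det(\lambda)). \]
As in \cite{Hoyer}, we call $\lambda$ \textit{even} or \textit{odd} according to the parity
of $f_{\lambda}$. The subject of this paper is the following result.

\begin{theorem}[Hoyer {\cite[Theorem 1.1]{Hoyer}}]
\label{Main}
If $f_{\lambda}$ is even, then so is $a_{\lambda}^{(2)}$.
\end{theorem}

This is the case of the symmetric groups in Parker's conjecture on the orthogonal
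determinants of finite groups, see \cite[Conjecture 1.3]{Nebe}. The conjecture for all
finite Coxeter groups and for $\mathrm{GL}_n(q)$, $q$ odd, has been derived from it in
\cite{HoyerThesis, HoyerGL}.

The only earlier proof that we know of is the one in \cite{Hoyer, HoyerThesis}. It starts
from the formula of James and Murphy \cite{JamesMurphy}, which expresses $\det(\lambda)$ as
a product over certain partitions, the \textit{branches} of $\lambda$. The odd branches are
grouped by their $2^r$-cores, where $2^r\leq n<2^{r+1}$. The possible groups are then
classified in a long case analysis and matched with the odd branches of the $2^r$-core of
$\lambda$.

Our strategy is as follows. From \cite{Hoyer} we keep the starting point, as well as the
idea of an induction that removes a $2^r$-hook, but we never determine which branches are
odd. Instead, we read the James--Murphy formula modulo $2$ as a function of an
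\textit{arbitrary} integer vector, and we replace $v_2$ by a function of period $2^r$. A
recursion for the dimensions then carries over term by term (Lemma \ref{Recursion}), and
one involution disposes of the vectors that are unordered or do not describe a partition
(Lemma \ref{Symmetry}). Besides the James--Murphy formula, we only need Frobenius' formula
for $f_{\lambda}$. The argument also determines the parity of $a_{\lambda}^{(2)}$ for odd
$\lambda$, see Remark \ref{OddCase}.

Lemma \ref{Recursion} was suggested by two facts about the $q$-deformed Fock space: its
bar involution commutes with the operators that add ribbons \cite{LeclercThibon}, and the
derivative of this involution at $q=1$ is given by Schaper's sum formula
\cite{RyomHansen}. Neither fact is used below.

\section{Preliminaries}

Let $m$ be a positive integer and let $e_1,\dots,e_m$ be the unit vectors of
$\mathbb{Z}^m$. For $b=(b_1,\dots,b_m)\in\mathbb{Z}^m$ we put
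$|b|:=b_1+\dots+b_m-\binom{m}{2}$. We call $b$ a \textit{$\beta$-sequence} if its entries
are non-negative and pairwise distinct. If these entries are $c_1>\dots>c_m$, then
\[ \Part(b):=(c_1-(m-1),\,c_2-(m-2),\,\dots,\,c_m) \]
is a partition of $|b|$; in particular $|b|\geq 0$. Each partition with at most $m$ parts
comes from exactly one decreasing $\beta$-sequence. For the empty partition we have
$f_{\emptyset}=\det(\emptyset)=1$.

\begin{definition}
The function $F:\mathbb{Z}^m\to\mathbb{F}_2$ is given by
\[
F(b):=\begin{cases}
f_{\Part(b)} \bmod 2, & \text{if $b$ is a $\beta$-sequence},\\
0, & \text{otherwise}.
\end{cases}
\]
\end{definition}

Permuting the entries of $b$ does not change $F(b)$. The next lemma is a form of the
classical criterion for a partition to be odd, see \cite{Macdonald} and
\cite[Lemma 1]{APS}. We include its proof.

\begin{lemma}
\label{Dimension}
Let $N$ be a power of $2$ and let $b\in\mathbb{Z}^m$ with $|b|\geq N$.
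\begin{enumerate}[label=(\roman*)]
\item We have $F(b)=\sum_{k=1}^m F(b-Ne_k)$.
\item If $b$ is a $\beta$-sequence and $|b|<2N$, then at most one of the vectors $b-Ne_k$
is a $\beta$-sequence.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s\geq 0$ let $P_s:=(x_1+\dots+x_m)^s\prod_{i<j}(x_i-x_j)$. Frobenius' formula
\cite[4.10]{FultonHarris} states that for a decreasing $\beta$-sequence $c$ with $|c|=s$,
the coefficient of $x_1^{c_1}\cdots x_m^{c_m}$ in $P_s$ is $f_{\Part(c)}$. As $P_s$ is an
alternating polynomial, this coefficient reduces to $F(c)$ modulo $2$ for every
$c\in\mathbb{Z}^m$ with $|c|=s$. So (i) follows by comparing coefficients in
\[ P_{|b|}\equiv(x_1^N+\dots+x_m^N)\,P_{|b|-N}\pmod 2. \]

If $b-Ne_k$ and $b-Ne_l$ are $\beta$-sequences with $k\neq l$, then so is $b-Ne_k-Ne_l$.
This forces $|b|-2N\geq 0$, which proves (ii).
\end{proof}

We use the formula for the Gram determinant in the following form.

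\begin{theorem}[James--Murphy \cite{JamesMurphy}]
\label{JM}
Let $b$ be a decreasing $\beta$-sequence and let $\lambda=\Part(b)$. Then
\[
\det(\lambda)=\prod_{(i,j,h)}
\left(\frac{h+b_i-b_j}{h}\right)^{\pm f_{\Part(b+he_i-he_j)}}
\]
for suitable signs, where the product runs over all $1\leq i<j\leq m$ and all integers
$h>0$ for which $b+he_i-he_j$ is a $\beta$-sequence.
\end{theorem}

In each factor, $b_j-h$ is a non-negative integer that does not occur in $b$. Hence $h$ and
$h+b_i-b_j$ are hook lengths of $\lambda$, and so both lie between $1$ and $|b|$.

\section{Proof of Theorem \ref{Main}}

Fix $n\geq 1$ and let $N=2^r$ be the power of $2$ with $N\leq n<2N$. We define
$w:\mathbb{Z}\to\mathbb{F}_2$ by
\[ w(h):=v_2(\gcd(h,N)) \bmod 2. \]
Then $w(-h)=w(h)=w(h+N)$ for all $h$, and $w(h)=v_2(h)\bmod 2$ for $0<h<2N$.

\begin{definition}
For $b\in\mathbb{Z}^m$ and $i\neq j$ we define elements of $\mathbb{F}_2$ by
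\[
J_{ij}(b):=\sum_{h>0}\bigl(w(h)+w(h+b_i-b_j)\bigr)\,F(b+he_i-he_j),
\qquad
J(b):=\sum_{i<j}J_{ij}(b).
\]
\end{definition}

The sums are finite, as the terms with $h>b_j$ vanish. By Theorem \ref{JM} and the bound
on the hook lengths that follows it,
\begin{equation}
\label{JisA}
J(b)=a^{(2)}_{\Part(b)}\bmod 2
\quad\text{for every decreasing $\beta$-sequence $b$ with $|b|<2N$.}
\end{equation}

\begin{lemma}
\label{Recursion}
If $|b|\geq N$, then $J(b)=\sum_{k=1}^m J(b-Ne_k)$.
\end{lemma}
\begin{proof}
Since $w$ has period $N$, the coefficients $w(h)+w(h+b_i-b_j)$ are the same for $b$ and for
$b-Ne_k$. Now apply Lemma \ref{Dimension}(i) to each $F(b+he_i-he_j)$.
\end{proof}

\begin{lemma}
\label{Symmetry}
Let $b\in\mathbb{Z}^m$.
\begin{enumerate}[label=(\roman*)]
\item For $i\neq j$ we have $J_{ij}(b)+J_{ji}(b)=\bigl(w(0)+w(b_i-b_j)\bigr)F(b)$.
\item If $F(b)=0$, then permuting the entries of $b$ does not change $J(b)$.
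\item If $b$ is not a $\beta$-sequence, then $J(b)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $d:=b_i-b_j$ and
\[ t(h):=\bigl(w(h)+w(h+d)\bigr)F(b+he_i-he_j),\qquad h\in\mathbb{Z}. \]
Then $J_{ij}(b)=\sum_{h>0}t(h)$ and, because $w$ is an even function,
$J_{ji}(b)=\sum_{h<0}t(h)$. The involution $h\mapsto -d-h$ swaps $w(h)$ with $w(h+d)$, and
it swaps the entries $i$ and $j$ of $b+he_i-he_j$. So it preserves $t$, and $t$ vanishes at
a fixed point. Hence $\sum_{h\in\mathbb{Z}}t(h)=0$, that is, $J_{ij}(b)+J_{ji}(b)=t(0)$.

(ii) By (i) we have $J_{ij}(b)=J_{ji}(b)$. Thus $J(b)$ is a sum over the unordered pairs
$\{i,j\}$, and a permutation of the entries merely permutes the summands.

(iii) Here $F(b)=0$, so by (ii) we may assume that $b_m<0$ or $b_1=b_2$. If $b_m<0$, then
every $b+he_i-he_j$ with $i<j$ and $h>0$ has a negative last entry, so $J(b)=0$. If
$b_1=b_2$, then $J_{12}(b)=0$ because its coefficients are $w(h)+w(h)$. The terms
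$J_{1j}(b)$ and $J_{2j}(b)$ for $j>2$ are equal and cancel. Finally, $J_{ij}(b)=0$ for
$2<i<j$, because the first two entries of $b+he_i-he_j$ coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We use induction on $n$; there is nothing to prove for the empty partition, which is odd.
Let $\lambda$ be an even partition of $n$, and let $b$ be a decreasing $\beta$-sequence with
$\Part(b)=\lambda$. By \eqref{JisA} and Lemma \ref{Recursion}, it suffices to show that
$J(c)=0$ for each of the vectors $c=b-Ne_k$.

If $c$ is not a $\beta$-sequence, this is Lemma \ref{Symmetry}(iii). If it is, then
Lemma \ref{Dimension} gives $F(c)=F(b)=0$, so $\mu:=\Part(c)$ is an even partition of $n-N$.
By Lemma \ref{Symmetry}(ii) we may sort $c$ into decreasing order. Then \eqref{JisA} yields
$J(c)=a_{\mu}^{(2)}\bmod 2$, which is $0$ by the induction hypothesis.
\end{proof}

\begin{example}
Let $\lambda=(2,1^5)$, so that $f_{\lambda}=6$ and $N=4$, and take $b=(7,5,4,3,2,1)$. The
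vector $b-4e_k$ has a repeated entry for $k=1,2$ and a negative entry for $k=4,5,6$. What
remains is $b-4e_3=(7,5,0,3,2,1)$, which describes the even partition $(2,1)$. Since
$\det((2,1))=3$, the exponent $a_{\lambda}^{(2)}$ is even.
\end{example}

\begin{remark}
\label{OddCase}
The same lemmas apply to an odd partition $\lambda$ of $n$, with decreasing $\beta$-sequence
$b$. By Lemma \ref{Dimension}, exactly one vector $c=b-Ne_k$ is a $\beta$-sequence, and
$\mu:=\Part(c)$ is odd. As before, $J(b)=J(c)$. Sorting $c$ replaces the summand $J_{kj}(c)$
by $J_{jk}(c)$ precisely when $0<b_k-b_j<N$, and leaves the other summands as they are. By
Lemma \ref{Symmetry}(i), each replacement adds $w(0)+w(b_k-b_j)$. Therefore
\[
a_{\lambda}^{(2)}\equiv a_{\mu}^{(2)}
+\sum_{j:\ 0<b_k-b_j<2^r}\bigl(r+v_2(b_k-b_j)\bigr)\pmod 2 .
\]
Together with Theorem \ref{Main}, this determines the parity of $a_{\lambda}^{(2)}$ for
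every partition, in one step for each non-zero binary digit of $n$. For instance,
$\lambda=(1^4)$ has $b=(4,3,2,1)$ and $\mu=\emptyset$. The sum equals $2+3+2=7$, in agreement
with $\det((1^4))=24=2^3\cdot 3$.
\end{remark}

\begin{thebibliography}{10}

\bibitem{APS}
A.~Ayyer, A.~Prasad and S.~Spallone,
\textit{Odd partitions in Young's lattice},
S\'em. Lothar. Combin. \textbf{75} (2016), Article B75g.

\bibitem{FultonHarris}
W.~Fulton and J.~Harris,
\textit{Representation Theory: A First Course},
Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem{Hoyer}
L.~Hoyer,
\textit{On the Gram determinants of the Specht modules},
arXiv:2411.04021 (2024).

\bibitem{HoyerThesis}
L.~Hoyer,
\textit{Orthogonal Determinants of Finite Groups of Lie Type},
PhD thesis, RWTH Aachen University, 2024.

\bibitem{HoyerGL}
L.~Hoyer,
\textit{Orthogonal determinants of $\mathrm{GL}_n(q)$},
arXiv:2412.10797 (2024).

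\bibitem{JamesMurphy}
G.~D.~James and G.~E.~Murphy,
\textit{The determinant of the Gram matrix for a Specht module},
J. Algebra \textbf{59} (1979), 222--235.

\bibitem{LeclercThibon}
B.~Leclerc and J.-Y.~Thibon,
\textit{Littlewood--Richardson coefficients and Kazhdan--Lusztig polynomials},
arXiv:math/9809122 (1998).

\bibitem{Macdonald}
I.~G.~Macdonald,
\textit{On the degrees of the irreducible representations of symmetric groups},
Bull. London Math. Soc. \textbf{3} (1971), 189--192.

\bibitem{Nebe}
G.~Nebe,
\textit{On orthogonal discriminants of characters},
Albanian J. Math. \textbf{16} (2022), 41--49.

\bibitem{RyomHansen}
S.~Ryom-Hansen,
\textit{The Schaper formula and the Lascoux, Leclerc and Thibon-algorithm},
arXiv:math/0301283 (2003).

\end{thebibliography}
\end{document}
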